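\documentclass[leqno,12pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumerate,epigraph}
\usepackage[a4paper,width=150mm,top=30mm,bottom=30mm]{geometry}
\usepackage[colorlinks]{hyperref}

\newcommand{\set}[1]{\{\,#1\,\}}
\newcommand{\gen}[1]{\langle #1\rangle}
\newcommand{\bs}{\preccurlyeq}
\newcommand{\J}{\mathcal{J}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cF}{\mathcal{F}}
\DeclareMathOperator{\dom}{dom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\PStab}{PStab}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{question}[theorem]{Question}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

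\title{\bfseries The Bergman-Shelah Preorder on\\ Partial Automorphism Monoids\\[2mm]
\mdseries\Large\textit{Four Intervals and Continuum Many Classes}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $I_X$ be the symmetric inverse monoid on a countably infinite set. Hampenberg conjectured that the closed full inverse submonoids of $I_X$, which are the partial automorphism monoids of relational structures, fall into four classes under the Bergman-Shelah equivalence relation. In this paper we disprove the conjecture and describe what holds in its place.

First, we show that these monoids lie in four disjoint intervals with explicit endpoints. The conjectured classes are the upper endpoints.

Next, we characterise the members of each conjectured class. In particular, we determine which analytic inverse subsemigroups of $I_X$ have finite relative rank.

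Finally, we embed every analytic preorder into each of the three non-trivial intervals, so that the number of classes is exactly $2^{\aleph_0}$, and we find uncountably many classes between any two consecutive conjectured ones. The embedding also answers several questions of Mesyan, Mitchell, Morayne, and P\'eresse on transformation semigroups.
\end{abstract}

\section{Introduction}

\epigraph{\textit{``It is natural to wonder how one can tell to which sort a given subgroup belongs.''}}{George Bergman and Saharon Shelah \cite{BS}}

One way to measure how symmetric a countable structure is, is to ask what its symmetries generate once finitely many further maps are supplied. Two structures then count as equally symmetric if the symmetries of each can be recovered in this way from those of the other. For automorphisms the resulting scale is very short. Bergman and Shelah \cite{BS} proved that the closed subgroups of the symmetric group on a countably infinite set $X$ form four classes, and they showed how to tell which class contains a given group. For endomorphisms the scale is longer. Mesyan \cite{Mesyan} found infinitely many classes of closed submonoids of $X^X$, and Mesyan, Mitchell, Morayne, and P\'eresse \cite{MMMP} found antichains of every finite size. The latter authors asked how many classes there are, and whether there are infinite antichains or infinite descending chains.

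Partial symmetries were taken up by Hampenberg in his thesis \cite{H}. Besides classifying maximal subsemigroups of $I_X$, a subject continued in \cite{HP}, he identified the partial automorphism monoids of relational structures with the closed full inverse submonoids of $I_X$. He also showed that
\[
C_0=E_X,\qquad C_1=\PStab(\cP_2),\qquad C_2=\PStab(\cP_\omega),\qquad C_3=I_X
\]
form a strictly increasing chain in the Bergman-Shelah preorder $\bs$. Here $E_X$ consists of the partial identities, $\PStab(\cP)$ consists of the permutations preserving every part of $\cP$, and $\cP_2$ and $\cP_\omega$ partition $X$ into pairs and into finite sets of unbounded size respectively. He proved that every structure with finitely many relations gives a monoid equivalent to $C_3$, and he classified the semigroups of path-bijections on rooted trees. The thesis ends with the conjecture that every closed full inverse submonoid is equivalent to some $C_i$ \cite[Conjecture 5.57]{H}.

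We show that the conjecture is false, but that a division into four cases survives. There are closed full inverse submonoids $B_0=E_X,B_1,B_2,B_3$ such that every closed full inverse submonoid $M$ satisfies
\[
B_i\bs M\bs C_i
\]
for exactly one $i$ (Theorem \ref{thm:intervals}). None of $B_1,B_2,B_3$ lies in a conjectured class. We then give necessary and sufficient conditions for $M$ to lie in each conjectured class (Theorem \ref{thm:criteria} and Corollary \ref{cor:criteria}). These results remain true with `analytic' in place of `closed'. Each of the three non-trivial intervals contains a copy of every analytic preorder, as do the gaps between $C_0$ and $C_1$ and between $C_1$ and $C_2$ (Theorem \ref{thm:universal}). The gap between $C_2$ and $C_3$ contains a chain of length $\omega_1$ (Theorem \ref{thm:top}). We do not determine the exact number of classes in this last gap.

Several of our tools have earlier sources. Branches of trees were used to produce intermediate classes in \cite[Section 4]{MMMP} and \cite[Section 5.3]{H}, though not of full inverse monoids. Theorem \ref{thm:intervals} is proved by a perfect set argument of the kind found in \cite{Kechris77,CMS}. The conjugation arguments of Section \ref{sec:criteria} adapt \cite[Lemmas 10, 12, and 14]{BS} and Hampenberg's treatment of his recursive tree \cite[Section 5.2]{H}. Section \ref{sec:many} uses a greedy construction of large girth in the manner of Erd\H{o}s and Sachs \cite{ES}, the heavy edge count of Sleator and Tarjan \cite{ST}, and the idea behind the normal form for analytic preorders of Louveau and Rosendal \cite{LR}.

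\subsection{Outline}

\begin{itemize}
\item[] \textbf{Section \ref{sec:background}}: We fix notation and collect the basic facts that we need about the preorder and about analytic sets.
\item[] \textbf{Section \ref{sec:small}}: We introduce notions of smallness which pass downwards in the preorder.
\item[] \textbf{Section \ref{sec:forests}}: We construct monoids from rooted forests, disprove the conjecture, and establish the four intervals.
\item[] \textbf{Section \ref{sec:criteria}}: We characterise the four conjectured classes.
\item[] \textbf{Section \ref{sec:many}}: We count and compare the other classes, and transfer the results to $X^X$.
\end{itemize}

\section{Background}\label{sec:background}

In this section we set up our conventions, which mostly follow \cite{H}.

\subsection{Conventions}

Throughout, $X$ is countably infinite and $\omega$ is the set of natural numbers. A \emph{chart} is a partial bijection, regarded as a set of ordered pairs. Maps act on the right, and $\gen{\dots}$ denotes the generated semigroup. A submonoid of $I_X$ is \emph{full} if it contains $E_X$, in which case it contains all restrictions of its elements. For $K\subseteq I_X$, $x\in X$, and $A\subseteq X$ we write
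\[
xK=\set{xf\mid f\in K,\ x\in\dom f},\qquad K|_A=\set{f|_A\mid f\in K},
\]
and we call $xK$ the \emph{cone} of $x$. A \emph{$\sigma$-ideal} is a family of sets closed under subsets and countable unions.

\subsection{The Bergman-Shelah Preorder}

\begin{definition}[Bergman-Shelah preorder]
For $K,L\subseteq I_X$ we write $K\bs L$ if $K\subseteq\gen{L,U}$ for some finite $U\subseteq I_X$. The associated equivalence relation and strict order are denoted by $\approx$ and $\prec$.
\end{definition}

Thus $K\approx I_X$ means that $K$ has finite relative rank. If $\cP$ is a partition of $X$, let $I(\cP)$ be the inverse monoid of charts which keep each point of their domain within its part. A permutation of $\omega$ is \emph{local} if it preserves every part of some partition of $\omega$ into finite intervals. We use the following known results.

\begin{theorem}\label{thm:known}\
\begin{enumerate}[\normalfont(i)]
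\item Each countable subset of $I_X$ lies in a subsemigroup generated by two elements {\normalfont\cite[Theorem 1.4]{HyP}}.
\item If the parts of $\cP$ are finite, then $I(\cP)\bs C_2$ for every choice of $\cP_\omega$. If their sizes are bounded, then $I(\cP)\bs C_1$ {\normalfont\cite[Lemmas 5.11 and 5.14]{H}}.
\item $\Sym(X)\approx I_X$ {\normalfont\cite[Section 2.4.2]{H}}.
\item Each permutation of $\omega$ is a product of two local ones {\normalfont\cite[Lemma 9]{BS}}.
\end{enumerate}
\end{theorem}

By (i), a countable union of sets $\bs L$ is again $\bs L$. By (ii), we have $C_0\bs C_1\bs C_2$, $C_1\approx I(\cP_2)$, and $C_2\approx I(\cP_\omega)$, and the class of $C_2$ does not depend on $\cP_\omega$.

Suppose that $K$ consists of partial bijections from a countable set $Y$ to a countable set $Y'$. Given injections $u\colon Y\to X$ and $v\colon Y'\to X$, the class of $u^{-1}Kv$ is independent of $u$ and $v$. We therefore relabel domains and images freely.

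\subsection{Closed and Analytic Sets}

We give $I_X$ the compact Polish topology $\mathcal I_1$ of \cite{Elliott}, which it inherits from $2^{X\times X}$. A full submonoid is closed precisely when it contains every chart all of whose finite restrictions it contains. For example, each $I(\cP)$ is closed.

\begin{lemma}\label{lem:join}
A countable union of closed full inverse submonoids is equivalent to a closed full inverse submonoid.
\end{lemma}

\begin{proof}
Place copies $M_n$ of the monoids on disjoint subsets $X_n$ of $X$. Then $M=E_X\cup\bigcup_nM_n$ is a full inverse monoid in the required class. Suppose that all finite restrictions of $f$ lie in $M$ and that $f$ moves a point $x$. Then $x\in X_n$ for some $n$, and all finite restrictions of $f$ defined at $x$ lie in $M_n$. Hence $f\in M_n$.
\end{proof}

A non-empty subset of a Polish space is \emph{analytic} if it is a continuous image of $\omega^\omega$. All Borel sets are analytic \cite{Kechris}. This covers the closed subsemigroups of $I_X$ and the closed subgroups of $\Sym(X)$.

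Given an analytic $M\subseteq I_X$, fix a continuous surjection $\phi\colon\omega^\omega\to M$. For $s\in\omega^{<\omega}$ let $M_s$ be the image of the set of sequences extending $s$. We say that $s$ \emph{forces} a finite chart $p$ if every element of $M_s$ contains $p$.

\begin{lemma}\label{lem:kernel}
Let $M\subseteq I_X$ be analytic and $\J$ a $\sigma$-ideal with $M\notin\J$. Put $\Lambda=\set{s\mid M_s\notin\J}$. For $s\in\Lambda$, let $M'_s$ be the image under $\phi$ of the sequences which extend $s$ and have all their initial segments in $\Lambda$. Then $\emptyset\in\Lambda$, and the following hold:
\begin{enumerate}[\normalfont(i)]
\item $M_s\setminus M'_s\in\J$ and $M'_s\notin\J$ for all $s\in\Lambda$;
\item a finite chart contained in an element of $M'_s$ is forced by a proper extension of $s$ in $\Lambda$;
\item if $s_0\subsetneq s_1\subsetneq\cdots$, then some $f\in M$ contains every chart forced by any $s_n$.
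\end{enumerate}
\end{lemma}

\begin{proof}
For (i), note that $M_s\setminus M'_s\subseteq\bigcup_{t\notin\Lambda}M_t$. For (ii), use the continuity of $\phi$ and the fact that containing a given finite chart is an open condition. For (iii), take $f=(\bigcup_ns_n)\phi$.
\end{proof}

\section{Small Sets of Charts}\label{sec:small}

In this section we introduce the invariants that will describe the classes of $C_0,\dots,C_3$. The first three come from the cone sizes used in \cite[Section 5.1]{H}.

\begin{definition}[Small set]
A set $K\subseteq I_X$ \emph{expels} a set $A\subseteq X$ if for all finite $F\subseteq A$ and all finite $G\subseteq X$ there is $f\in K$ with $F\subseteq\dom f$ and $Ff\cap G=\emptyset$. We call $K$
\begin{itemize}
\item[] \textbf{0-small} if each of its cones has at most one point;
\item[] \textbf{1-small} if the sizes of its cones have a finite bound;
\item[] \textbf{2-small} if its cones are finite;
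\item[] \textbf{3-small} if it expels no infinite set.
\end{itemize}
Let $\J_i$ be the $\sigma$-ideal of countable unions of $i$-small sets.
\end{definition}

Clearly $\J_0\subseteq\J_1\subseteq\J_2\subseteq\J_3$. Call a $\sigma$-ideal $\J$ of subsets of $I_X$ \emph{invariant} if it contains $\J_0$ and is closed under products $KL$. Such an ideal contains all finite sets, and it contains $\gen{L}=\bigcup_nL^n$ whenever it contains $L$. Hence
\begin{equation}\label{eq:down}
K\bs L\in\J\quad\text{implies}\quad K\in\J.
\end{equation}

\begin{lemma}\label{lem:invariant}
A product of two $i$-small sets is $i$-small, so each $\J_i$ is invariant. Moreover, $I_X\notin\J_3$.
\end{lemma}

\begin{proof}
The first claim is clear for $i\leq2$. Suppose that $KL$ expels an infinite set $A$. Choose $f_n\in K$ and $g_n\in L$ such that, for each $a\in A$, the point $af_ng_n$ is eventually defined and eventually outside any given finite set. After passing to a subsequence, each sequence $(af_n)_n$ either is eventually constant or eventually leaves every finite set. If the second alternative holds for infinitely many $a$, then $K$ expels the set of these $a$. Otherwise the eventual values form an infinite set, since the $f_n$ are injective, and $L$ expels this set.

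Now let $K_0,K_1,\dots$ be 3-small. We build finite charts $\emptyset=p_0\subseteq p_1\subseteq\cdots$. Since $K_n$ does not expel $X\setminus\dom p_n$, there are finite sets $F\subseteq X\setminus\dom p_n$ and $G$ witnessing this. Obtain $p_{n+1}$ by mapping $F$ to unused points outside $G$. Then $\bigcup_np_n$ belongs to no $K_n$.
\end{proof}

\begin{lemma}\label{lem:upper}
Let $K\subseteq I_X$ and $i\leq2$. Then $K\bs C_i$ if and only if $K\cup K^{-1}\in\J_i$.
\end{lemma}

\begin{proof}
The forward implication follows from \eqref{eq:down}, since $C_i=C_i^{-1}$ is $i$-small. Conversely, if $K\cup K^{-1}\in\J_i$, then $K$ is a countable union of sets $L$ for which both $L$ and $L^{-1}$ are $i$-small. It suffices to treat one such $L$. Let $R=\bigcup L\subseteq X\times X$.

If $i=0$, then $R$ is a chart and $L\subseteq E_XR$. Otherwise we work on the disjoint union of $X$ and $R$. Let $\cP$ partition this set by placing each $(x,y)\in R$ in the part of $x$, and let $\mathcal Q$ do so by placing it in the part of $y$. All parts are finite, and their sizes are bounded if $i=1$. Each $f\in L$ is the product of $x\mapsto(x,xf)$ and $(x,xf)\mapsto xf$. So $L\subseteq I(\cP)I(\mathcal Q)$, and Theorem \ref{thm:known}(ii) applies.
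\end{proof}

A set of charts can be large overall while doing very little on suitable infinite subsets of $X$. This is the behaviour that breaks the conjecture.

\begin{definition}[Tame set]
Let $i\in\{0,1\}$ and $K\subseteq I_X$, and put $\cN_i(K)=\set{A\subseteq X\mid K|_A\in\J_i}$. We call $K$ \emph{$i$-tame} if every infinite subset of $X$ has an infinite subset in $\cN_i(K)$.
\end{definition}

The family $\cN_i(K)$ is closed under subsets. It contains each finite $A$, since $K|_A$ is then countable. It is also closed under finite unions, as one sees by taking a common refinement of two countable partitions of $K$. In particular, membership is unaffected by finite changes.

\begin{lemma}\label{lem:tame}
For $i\in\{0,1\}$, the $i$-tame sets form an invariant $\sigma$-ideal which does not contain $C_{i+1}$.
\end{lemma}

\begin{proof}
Members of $\J_0$ are $i$-tame, as are subsets of $i$-tame sets. Let $K_0,K_1,\dots$ be $i$-tame and $A$ infinite. Choose infinite sets $A\supseteq A_0\supseteq A_1\supseteq\cdots$ with $A_n\in\cN_i(K_n)$, and an infinite $H\subseteq A$ with every $H\setminus A_n$ finite. Then $H\in\cN_i(\bigcup_nK_n)$. So we have a $\sigma$-ideal.

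Next let $L$ be $i$-tame, and suppose first that $K$ is $i$-small. There are functions $h_1,\dots,h_c\colon X\to X$ with $xK\subseteq\{xh_1,\dots,xh_c\}$ for all $x$. For any infinite $H$ and any $j$, the set $Hh_j$ is finite or has an infinite subset in $\cN_i(L)$. By shrinking a given infinite set $c$ times, we thus find an infinite subset $H$ of it with $D=\bigcup_jHh_j\in\cN_i(L)$. Then $(KL)|_H\subseteq K\,(L|_D)\in\J_i$, so $KL$ is $i$-tame. If $K$ is only $i$-tame, first shrink the given set to an infinite $A\in\cN_i(K)$. By the above, $(KL)|_A=(K|_A)L$ is a countable union of $i$-tame sets. Hence $A$ has an infinite subset in $\cN_i(KL)$.

Finally, let $A$ contain one point from each of infinitely many parts of the partition defining $C_{i+1}$. If $i=1$, choose parts whose sizes tend to infinity. Given an infinite $H\subseteq A$ and $i$-small sets $K_n$, there are distinct $a_n\in H$ such that the part of $a_n$ is not contained in $a_nK_n$. Some $f\in C_{i+1}$ has $a_nf\notin a_nK_n$ for all $n$, and then $f|_H\notin\bigcup_nK_n$.
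\end{proof}

\section{Monoids on Rooted Forests}\label{sec:forests}

In this section we describe the construction from which all our examples arise. We then use its simplest instances as the lower endpoints of the four intervals.

\begin{definition}[Decorated forest]
A \emph{gadget} is a family $(D_w)_{w\in W}$ of finite sets, indexed by a non-empty countable set $W$. A \emph{decorated forest} $T$ is a disjoint union of countably many countable rooted trees, with a gadget at each vertex. A \emph{run} in $T$ is a sequence $x=(t_0,w_0,t_1,w_1,\dots)$, infinite or of even length, in which $t_0$ is a root, $t_{n+1}$ is a child of $t_n$, and $w_n$ is an index of the gadget at $t_n$. Its initial segments $\sigma_n=(t_0,w_0,\dots,t_n)$ are its \emph{positions}.
\end{definition}

\begin{definition}[Monoid on a decorated forest]
For a run $x$ as above, let $f_x$ be the chart consisting of all the assignments
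\[
(\sigma_n,\ell)\longmapsto(\sigma_nw_n,\ell)\qquad(\ell\in D_{w_n}),
\]
where $D_{w_n}$ is taken from the gadget at $t_n$. We identify the countably many points involved with points of $X$. Let $K=K(T)$ be the set of all restrictions of the charts $f_x$, and put
\[
M(T)=E_X\cup K\cup K^{-1}\cup K^{-1}K.
\]
\end{definition}

\begin{lemma}\label{lem:forest}
Let $T$ be a decorated forest. Then the following hold:
\begin{enumerate}[\normalfont(i)]
\item $M(T)$ is a closed full inverse submonoid of $I_X$;
\item $K(T)^{-1}$ is 0-small, so an invariant $\sigma$-ideal contains $M(T)$ if and only if it contains $K(T)$;
\item $M(T)$ is 0-tame.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $Y$ be the union of the domains of the $f_x$, and $Y'$ the union of their images. These sets are disjoint. Define $\theta\colon Y'\to Y$ by $(\sigma w,\ell)\mapsto(\sigma,\ell)$. Call a subset of $Y'$ \emph{aligned} if the first coordinates of its points are pairwise comparable under extension. Then $K^{-1}$ consists exactly of the restrictions of $\theta$ to aligned sets, which proves (ii).

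It also follows that $KK^{-1}\subseteq E_X$ and $KK=K^{-1}K^{-1}=\{\emptyset\}$, so $M(T)$ is a full inverse monoid. The set $K^{-1}K$ consists of the charts $h$ with aligned domain and image such that $yh\theta=y\theta$ for all $y\in\dom h$. For each of the four sets making up $M(T)$, non-membership of a chart is therefore witnessed by at most two of its pairs. Hence each is closed, proving (i).

For (iii) it suffices to treat $K$ and an infinite $A\subseteq Y$. By Ramsey's Theorem there is an infinite $H\subseteq A$ whose first coordinates are all equal, are pairwise incomparable, or form a strictly increasing chain. In the first two cases every element of $K|_H$ is finite. In the third case the chain determines a run $x$, and every infinite element of $K|_H$ is a restriction of $f_x$. There are only countably many finite charts, so $K|_H\in\J_0$ in all cases.
\end{proof}

For an infinite branch $\beta$ of $T$, let $K(\beta)$ be the set of restrictions of those $f_x$ for which $x$ runs along $\beta$. Call $L\subseteq I_X$ \emph{avoidable along $\beta$} if every finite run along $\beta$ extends to a finite run $x$ along $\beta$ such that no element of $L$ contains $f_x$.

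\begin{lemma}\label{lem:avoid}
The set $K(\beta)$ is not covered by countably many sets that are avoidable along $\beta$.
\end{lemma}

\begin{proof}
Extend a run so as to avoid each of the sets in turn. If $x$ is the union of these runs, then $f_x$ lies in none of the sets.
\end{proof}

\begin{definition}[The monoids $B_i$]
The \emph{star of size $k$} is the gadget with $|W|=k$ and $D_w=\{0\}$ for all $w$. Consider the tree consisting of a single infinite ray. We obtain the monoids $B_1$, $B_2$, and $B_3$ by placing at its $n$th vertex the star of size $2$, $n+2$, and $\aleph_0$ respectively. We also put $B_0=E_X$.
\end{definition}

We can now disprove the conjecture.

\begin{proposition}\label{prop:counter}
For $i\in\{1,2,3\}$ we have $B_i\bs C_i$, $B_i\not\bs C_{i-1}$, and $C_1\not\bs B_i$. Hence $B_i$ is a closed full inverse submonoid equivalent to none of $C_0,\dots,C_3$. In particular,
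\[
E_X\prec B_1\prec\PStab(\cP_2).
\]
\end{proposition}

\begin{proof}
Let $T$ be the ray defining $B_i$. The cone of $(\sigma,0)$ under $K(T)$ has the size of the star at the last vertex of $\sigma$. So $B_i\bs C_i$ by Lemmas \ref{lem:upper} and \ref{lem:forest}(ii), the case $i=3$ being trivial.

If $L$ is $(i-1)$-small, then at every sufficiently long position $\sigma$ there is an index $w$ with $(\sigma w,0)\notin(\sigma,0)L$. Thus $L$ is avoidable. Lemma \ref{lem:avoid} gives $B_i\notin\J_{i-1}$, and so $B_i\not\bs C_{i-1}$. Finally, $B_i$ is 0-tame, so $C_1\not\bs B_i$ by Lemma \ref{lem:tame}.
\end{proof}

The main theorem of this section shows that these examples are as small as possible.

\begin{theorem}\label{thm:intervals}
Let $M$ be an analytic full inverse submonoid of $I_X$. Then there is exactly one $i\in\{0,1,2,3\}$ such that $B_i\bs M\bs C_i$.
\end{theorem}

\begin{proof}
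Uniqueness follows from Proposition \ref{prop:counter}. Let $i$ be least with $M\bs C_i$. If $i=0$, then we are done because $M$ is full. Otherwise $M\notin\J_{i-1}$ by Lemma \ref{lem:upper}, and we apply Lemma \ref{lem:kernel} to $\J_{i-1}$.

Let $s\in\Lambda$, let $G\subseteq X$ be finite, and let $k$ be the size of one of the stars defining $B_i$. We claim that
\begin{equation}\label{eq:split}
|aM'_s\setminus G|\geq k\quad\text{for some }a\notin G.
\end{equation}
Sort the charts in $M'_s$ according to the finite set of their pairs that have a coordinate in $G$. This gives countably many pieces, so some piece $L$ is not $(i-1)$-small. Hence $|aL|\geq k\geq2$ for some $a$. If $a\in G$, or if $aL$ met $G$, then all elements of $L$ would have the same value at $a$. This proves \eqref{eq:split}.

Let $S$ be the tree of finite sequences $(w_0,\dots,w_{n-1})$ with each $w_m$ an index of the $m$th star. We choose $s_\tau\in\Lambda$ and distinct points $a_\tau$ for $\tau\in S$, and distinct points $b_\tau$ for $\tau\in S\setminus\{\emptyset\}$, such that $s_\emptyset=\emptyset$ and
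\[
s_{\tau w}\text{ properly extends }s_\tau\text{ and forces }a_\tau\mapsto b_{\tau w}.
\]
To do this, list $S$ in order type $\omega$ with each vertex after its parent. On reaching $\tau$, obtain $s_\tau$ from Lemma \ref{lem:kernel}(ii). Then obtain $a_\tau$ from \eqref{eq:split}, where $k$ is the number of children of $\tau$ and $G$ is the set of points chosen so far. If $k$ is finite, choose all the $b_{\tau w}$ in $a_\tau M'_{s_\tau}\setminus G$ at once. If $k$ is infinite, choose an unused $b_{\tau w}$ in this infinite cone when $\tau w$ is reached.

By Lemma \ref{lem:kernel}(iii) and fullness, $M$ contains $\set{(a_{x|n},b_{x|(n+1)})\mid n\in\omega}$ and all its restrictions, for every infinite branch $x$ of $S$. Up to relabelling, these charts form the set $K(T)$ defining $B_i$. So $K(T)\bs M$. As $M$ is full and inverse, it follows that $B_i\bs M$.
\end{proof}

\section{Recognising the Four Classes}\label{sec:criteria}

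Lemma \ref{lem:upper} tells us when a semigroup lies below $C_i$. In this section we show that the invariants of Section \ref{sec:small} also tell us when it lies above $C_i$. Fullness is not needed for this.

\begin{theorem}\label{thm:criteria}
Let $M$ be an analytic inverse subsemigroup of $I_X$. Then the following hold:
\begin{enumerate}[\normalfont(i)]
\item $\PStab(\cP_2)\bs M$ if and only if $M$ is not 0-tame;
\item $\PStab(\cP_\omega)\bs M$ if and only if $M$ is not 1-tame;
\item $M$ has finite relative rank in $I_X$ if and only if $M$ is not 1-tame and $M\notin\J_3$.
\end{enumerate}
\end{theorem}

The conditions are necessary by Lemmas \ref{lem:invariant} and \ref{lem:tame}. We prove that they are sufficient by means of two lemmas, in which $M$ is as in the theorem.

\begin{lemma}\label{lem:nottame}
If $i\in\{0,1\}$ and $M$ is not $i$-tame, then $C_{i+1}\bs M$.
\end{lemma}

\begin{proof}
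Start with an infinite set having no infinite subset in $\cN_i(M)$. Go through all $s\in\omega^{<\omega}$, replacing the current set by an infinite subset in $\cN_i(M_s)$ whenever there is one. Let $A$ be an infinite subset of the original set which is almost contained in each of the sets obtained. For every $s$, either $A\in\cN_i(M_s)$ or no infinite subset of $A$ lies in $\cN_i(M_s)$.

Apply Lemma \ref{lem:kernel} to the $\sigma$-ideal $\set{K\mid K|_A\in\J_i}$. If $s\in\Lambda$, then $s$ satisfies the second alternative above, while $(M_s\setminus M'_s)|_A\in\J_i$. Hence
\begin{equation}\label{eq:everywhere}
M'_s|_{A'}\notin\J_i\quad\text{for all }s\in\Lambda\text{ and all infinite }A'\subseteq A.
\end{equation}
Choose an infinite $H\subseteq A$ along which the limit
\[
d(s)=\lim_{a\in H}|aM'_s|\in\omega\cup\{\infty\}
\]
exists for every $s\in\Lambda$. By \eqref{eq:everywhere} we have $d(s)\geq2$, and $d(s)=\infty$ if $i=1$. There are two cases.

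\emph{Case 1: $d(s)=\infty$ for all $s\in\Lambda$.} We show that $C_2\bs M$. We choose distinct points $a_{n,j}\in H$ for $j\leq n<\omega$. For each sequence $\tau=(\pi_0,\dots,\pi_n)$ with $\pi_m\in\Sym(\{0,\dots,m\})$ we also choose $s_\tau\in\Lambda$ and points $b_{\tau,0},\dots,b_{\tau,n}$. We require that all the $b_{\tau,j}$ be distinct, that the $s_\tau$ increase strictly with $\tau$, and that $s_\tau$ force $a_{n,j}\mapsto b_{\tau,j}$ for $j\leq n$.

At stage $n$ there are finitely many $\tau$ to treat. Begin by letting each $s_\tau$ equal the sequence assigned to $(\pi_0,\dots,\pi_{n-1})$, with $s_\emptyset=\emptyset$. For $j=0,\dots,n$ in turn, take an unused $a_{n,j}\in H$ whose cones under all the current sets $M'_{s_\tau}$ are so large that distinct unused points $b_{\tau,j}\in a_{n,j}M'_{s_\tau}$ can be found. Then extend each $s_\tau$ by Lemma \ref{lem:kernel}(ii).

Define a single chart $u$ by $b_{\tau,j}\mapsto b_{\tau,j\pi_n}$, where $\pi_n$ is the last entry of $\tau$. Let $e$ be the identity on the set of all $a_{n,j}$. For any infinite sequence $(\pi_n)_n$, Lemma \ref{lem:kernel}(iii) supplies an $f\in M$ for which $efuf^{-1}$ is the chart $a_{n,j}\mapsto a_{n,j\pi_n}$. These charts form a copy of $C_2$.

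\emph{Case 2: some $d(s)$ is finite.} Then $i=0$. Choose $s$ with $d(s)$ least. If $t\in\Lambda$ extends $s$, then $M'_t\subseteq M'_s$ and $d(t)\geq d(s)$, so $aM'_t=aM'_s$ for all but finitely many $a\in H$. Starting from $s_\emptyset=s$, suppose that extensions $s_\tau\in\Lambda$ of $s$ have been chosen for $\tau\in2^n$. Take an unused $a_n\in H$ whose cones under all the $M'_{s_\tau}$ contain the same two points $b_n^0\neq b_n^1$. For $j\in\{0,1\}$, extend $s_\tau$ properly to $s_{\tau j}\in\Lambda$ forcing $a_n\mapsto b_n^j$.

For every $x\in2^\omega$ we obtain $g_x\in M$ with $a_ng_x=b_n^{x_n}$ for all $n$. Since each $g_x$ is injective, the points $b_n^j$ are all distinct. Let $u$ fix each $b_n^0$ and swap $b_{2n}^1$ with $b_{2n+1}^1$, and let $e$ be the identity on the set of all $a_n$. If $x_{2n}=x_{2n+1}$ for all $n$, then $eg_xug_x^{-1}$ swaps $a_{2n}$ and $a_{2n+1}$ when $x_{2n}=1$ and fixes them otherwise. Hence $C_1\bs M$.
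\end{proof}

\begin{lemma}\label{lem:expel}
If $M\notin\J_3$, then $M\cup C_2\approx I_X$.
\end{lemma}

\begin{proof}
Apply Lemma \ref{lem:kernel} to $\J_3$. For each $s\in\Lambda$ choose an infinite set $A_s$ expelled by $M'_s$. By a \emph{word} we mean a finite sequence $\sigma$ of permutations of consecutive non-empty finite intervals of $\omega$, starting at $0$. Let $\|\sigma\|$ be the total length of these intervals. Only finitely many words have a given value of $\|\sigma\|$.

For each word $\sigma$ we choose $s_\sigma\in\Lambda$, with $s_\emptyset=\emptyset$, and points $a_{\sigma,m}\in A_{s_\sigma}$ for all $m\geq\|\sigma\|$. For each non-empty word $\sigma\pi$ we choose points $b_{\sigma\pi,m}$ for $m\in\dom\pi$. The points $a_{\sigma,m}$ are to be pairwise distinct, as are the points $b_{\sigma\pi,m}$, and we require that
\[
s_{\sigma\pi}\text{ properly extends }s_\sigma\text{ and forces }a_{\sigma,m}\mapsto b_{\sigma\pi,m}\text{ for all }m\in\dom\pi.
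\]
At stage $n$, the sequences $s_\sigma$ with $\|\sigma\|\leq n$ are known. First choose an unused $a_{\sigma,n}\in A_{s_\sigma}$ for each such $\sigma$. Then treat the words $\sigma\pi$ with $\|\sigma\pi\|=n+1$ one at a time. The finite set $\set{a_{\sigma,m}\mid m\in\dom\pi}\subseteq A_{s_\sigma}$ is already defined, and some element of $M'_{s_\sigma}$ maps it to unused points. Take these points as the $b_{\sigma\pi,m}$ and apply Lemma \ref{lem:kernel}(ii).

Define a chart $u$ by $b_{\sigma\pi,m}\mapsto b_{\sigma\pi,m\pi}$. Let $\rho=\pi_0\cup\pi_1\cup\cdots$ be a local permutation, split into permutations of consecutive intervals, and put $\sigma_k=(\pi_0,\dots,\pi_{k-1})$. Define an injection $g$ by $mg=a_{\sigma_k,m}$ for $m\in\dom\pi_k$. By Lemma \ref{lem:kernel}(iii) there is $f\in M$ with $mgf=b_{\sigma_{k+1},m}$ for all $k$ and all $m\in\dom\pi_k$. Therefore
\[
\rho=gfuf^{-1}g^{-1}.
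\]
Let $L$ be the set of all injections $g$ that arise in this way. The cone $mL$ lies in the finite set $\set{a_{\sigma,m}\mid\|\sigma\|\leq m}$, and $L^{-1}$ is 0-small. So $L\cup L^{-1}\bs C_2$ by Lemma \ref{lem:upper}. Thus the set of local permutations is $\bs M\cup C_2$, and parts (iii) and (iv) of Theorem \ref{thm:known} complete the proof.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:criteria}]
Sufficiency in (i) and (ii) is Lemma \ref{lem:nottame}. Under the conditions in (iii) we have $C_2\bs M$, and so $M\approx M\cup C_2\approx I_X$ by Lemma \ref{lem:expel}.
\end{proof}

Together with Lemma \ref{lem:upper}, this identifies exactly the monoids for which the conclusion of the conjecture holds.

\begin{corollary}\label{cor:criteria}
Let $M$ be an analytic full inverse submonoid of $I_X$. Then:
\begin{enumerate}[\normalfont(i)]
\item $M\approx I_X$ if and only if $M\notin\J_3$ and $M$ is not 1-tame;
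\item $M\approx\PStab(\cP_\omega)$ if and only if $M\in\J_2$ and $M$ is not 1-tame;
\item $M\approx\PStab(\cP_2)$ if and only if $M\in\J_1$ and $M$ is not 0-tame;
\item $M\approx E_X$ if and only if $M\in\J_0$.
\end{enumerate}
\end{corollary}

Neither condition in (i) can be dropped. The monoid $I(\cP_\omega)$ satisfies only the second. For the other direction, let $\cF$ be a non-empty family of finite subsets of $\omega$. Let $T(\cF)$ be the ray in which every vertex carries a gadget listing each member of $\cF$ infinitely often.

\begin{lemma}\label{lem:family}
Let $L\subseteq I_X$. Suppose that for each position $\sigma$ of $T(\cF)$ there is $F\in\cF$ such that $L$ does not expel $\{\sigma\}\times F$. Then $L$ is avoidable along $T(\cF)$.
\end{lemma}

\begin{proof}
Given $\sigma$ and $F$, there is a finite $G$ such that no element of $L$ maps all of $\{\sigma\}\times F$ to points outside $G$. Choose $w$ with $D_w=F$ and $(\{\sigma w\}\times F)\cap G=\emptyset$. Then no element of $L$ contains $f_{\sigma w}$.
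\end{proof}

When $\cF$ consists of all finite subsets of $\omega$, every 3-small set satisfies this hypothesis. So $M(T(\cF))\notin\J_3$, although this monoid is 0-tame and hence 1-tame.

\section{The Remaining Equivalence Classes}\label{sec:many}

In this section we look inside the intervals of Theorem \ref{thm:intervals}. A preorder on $2^\omega$ is \emph{analytic} if it is an analytic subset of $2^\omega\times2^\omega$. Equality, the lexicographic order, and inclusion modulo finite sets are examples.

\begin{theorem}\label{thm:universal}
Let $i\in\{1,2,3\}$ and let $\sqsubseteq$ be an analytic preorder on $2^\omega$. Then there are closed full inverse submonoids $N_y$ of $I_X$, for $y\in2^\omega$, such that $B_i\bs N_y\prec C_i$ and
\[
N_x\bs N_y\quad\text{if and only if}\quad x\sqsubseteq y.
\]
If $i\leq2$, then they can be chosen so that also $C_{i-1}\prec N_y$.
\end{theorem}

We fix $i$ and prove the theorem through a series of lemmas. The idea is to use gadgets whose complexity can only be seen by comparing many charts at once, with a different number of charts needed for each gadget.

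\subsection{Gadgets of Large Girth}

\begin{lemma}\label{lem:girth}
Let $r\geq2$ and $d,k\geq1$, and let $W$ be a set of size $q=2r(rd)^{k+1}$. Then there is a family $\cL$ of $r$-element subsets of $W$ such that:
\begin{enumerate}[\normalfont(i)]
\item each point lies in at most $d$ members of $\cL$;
\item the bipartite incidence graph of $W$ and $\cL$ has no cycle of length at most $2k$;
\item $r|\cL|\geq dq/2$.
\end{enumerate}
\end{lemma}

\begin{proof}
Take $\cL$ maximal subject to (i) and (ii). Let the distance between two points be the least number of members of $\cL$ on a path joining them. At most $1+rd+\dots+(rd)^k\leq(rd)^{k+1}$ points lie within distance $k$ of a given point. If more than $q/2$ points lay in fewer than $d$ members, we could choose $r$ of them at pairwise distance greater than $k$. Adding this set to $\cL$ would contradict maximality. So at least $q/2$ points lie in $d$ members, which gives (iii).
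\end{proof}

Put $r_n=n+2$ if $i=2$, and $r_n=2$ otherwise. We define $k_n$, $d_n$, $q_n$, and $\lambda_n$ recursively by
\[
k_n=\max(1,q_0,\dots,q_{n-1}),\qquad q_n=2r_n(r_nd_n)^{k_n+1},\qquad\lambda_n=\log_2q_n+\sum_{m<n}d_m,
\]
where $d_n$ is so large that $d_n>n\lambda_n$. This is possible because $\lambda_n$ grows only logarithmically in $d_n$. Let $W_n$ and $\cL_n$ be given by Lemma \ref{lem:girth} for $r_n,d_n,k_n$. Let $\Gamma_n$ be the gadget with index set $W_n$ and $D_w=\set{\ell\in\cL_n\mid w\in\ell}$.

A \emph{labelled forest} is a countable rooted forest whose vertices have labels in $\omega$ that increase strictly from parent to child. We decorate it by placing $\Gamma_n$ at each vertex with label $n$.

\begin{definition}[Sparse set]
A relation on $X$ has \emph{width} at most $c$ if it relates each point to at most $c$ points. Let $Z\subseteq\omega$ be infinite. A set $K\subseteq I_X$ is \emph{$Z$-sparse} if there are positive integers $c$ and $\gamma$, with $c=1$ unless $i=2$, such that the following holds for all sufficiently large $n\in Z$. For each $F\subseteq K$ with $|F|\leq q_n$ there is a relation $h$ of width at most $c$ with
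\[
|f\setminus h|\leq\gamma\lambda_n\quad\text{for all }f\in F.
\]
Let $\cS_Z$ be the $\sigma$-ideal of countable unions of $Z$-sparse sets.
\end{definition}

\begin{lemma}\label{lem:sparse}
The $\sigma$-ideal $\cS_Z$ is invariant. If $i=2$, then it contains $C_1$.
\end{lemma}

\begin{proof}
Taking $h=\bigcup K$ shows that 0-small sets are $Z$-sparse, and that 1-small sets are $Z$-sparse if $i=2$. For charts $f,g$ and relations $h,h'$ we have
\[
|fg\setminus hh'|\leq|f\setminus h|+|g\setminus h'|,
\]
because each pair of $f$, and each pair of $g$, contributes to at most one pair of $fg$. If $h$ and $h'$ have widths at most $c$ and $c'$, then $hh'$ has width at most $cc'$. By fixing a factorisation of each of the at most $q_n$ given charts, we see that a product of sparse sets with constants $(c,\gamma)$ and $(c',\gamma')$ is sparse with constants $(cc',\gamma+\gamma')$.
\end{proof}

The next lemma shows that these ideals read off the labels along the branches of a forest.

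\begin{lemma}\label{lem:detect}
Let $T$ be a labelled forest and $Z\subseteq\omega$ infinite. Then the following hold:
\begin{enumerate}[\normalfont(i)]
\item the restrictions of those $f_x$ for which the run $x$ has only finitely many labels in $Z$ form a set in $\cS_Z$;
\item if a branch $\beta$ has infinitely many labels in $Z$, then $K(\beta)\notin\cS_Z$;
\item $B_3\in\cS_Z$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) It suffices to fix $j\in\omega$ and consider the runs all of whose labels in $Z$ are less than $j$. Let $n\in Z$ with $n\geq j$, and let $\Omega$ be a set of at most $q_n$ such runs. None of them uses the label $n$. We construct a partial function $h$ with $|f_x\setminus h|\leq\lambda_n$ for all $x\in\Omega$.

Let $\sigma$ be a position of a run in $\Omega$, ending in a vertex with label $m>n$. Let $W'\subseteq W_m$ consist of those $w$ for which some run in $\Omega$ extends $\sigma w$, and choose $w^*\in W'$ maximising the number of such runs. Since $|W'|\leq q_n\leq k_m$, the incidence graph of $W'$ and $\cL_m$ has no cycles. Root each component that meets $W'$ at a point of $W'$, using $w^*$ as one of the roots. Every $\ell\in\cL_m$ meeting $W'$ now has a parent $w(\ell)\in W'$, and we put
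\[
(\sigma,\ell)h=(\sigma w(\ell),\ell).
\]
If $x\in\Omega$ extends $\sigma w$, then $f_x$ and $h$ agree at $(\sigma,\ell)$ for every $\ell\in D_w$ other than the parent of $w$. So $\sigma$ contributes at most one pair to $f_x\setminus h$, and none if $w=w^*$. If $w\neq w^*$, then at most half of the runs in $\Omega$ that extend $\sigma$ also extend $\sigma w$. Along a fixed run this happens at most $\log_2q_n$ times. The positions with labels below $n$ contribute at most $\sum_{m<n}d_m$ pairs in total. Hence $|f_x\setminus h|\leq\lambda_n$.

(ii) By Lemma \ref{lem:avoid}, it suffices to show that a $Z$-sparse set $L$, with constants $c$ and $\gamma$, is avoidable along $\beta$. Extend a given finite run along $\beta$ to a position $\sigma$ whose last label $n\in Z$ is so large that the sparseness condition applies, $n\geq4\gamma$, and $r_n\geq2c$.

Suppose that for every $w\in W_n$ some element of $L$ contains $f_{\sigma w}$. Then there is a relation $h$ of width at most $c$ with $|f_{\sigma w}\setminus h|\leq\gamma\lambda_n<d_n/4$ for all $w$. Consider the $r_n|\cL_n|$ pairs $((\sigma,\ell),(\sigma w,\ell))$ with $w\in\ell\in\cL_n$. Fewer than $q_nd_n/4$ of them lie outside $h$. However, at most $c|\cL_n|\leq r_n|\cL_n|/2$ of them lie in $h$, so at least $r_n|\cL_n|/2\geq q_nd_n/4$ lie outside it. This is a contradiction.

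(iii) The incidence graph of a star has no cycles. So the construction in (i) applies at every position of the ray defining $B_3$, and gives $|f_x\setminus h|\leq\log_2q_n$. Now use Lemma \ref{lem:forest}(ii).
\end{proof}

\subsection{Embedding Preorders}

Fix an injection $s\mapsto\#s$ from $2^{<\omega}$ into the even numbers which increases strictly under extension. For $z\in2^\omega$ put $Z(z)=\set{\#(z|n)\mid n\in\omega}$. These sets are infinite, and any two of them have finite intersection.

\begin{proof}[Proof of Theorem \ref{thm:universal}]
Write $\sqsubseteq$ as the projection of a closed set $P\subseteq2^\omega\times2^\omega\times\omega^\omega$. Let $P_n$ consist of the triples $(x|n,y|n,\alpha|n)$ with $(x,y,\alpha)\in P$. For $y\in2^\omega$ we define a labelled forest $T_y$. Its vertices on level $n$ are the tuples
\[
(s_0,\dots,s_k;t_1,\dots,t_k)
\]
with $k\geq0$, $s_k=y|n$, and $(s_{j-1},s_j,t_j)\in P_n$ for $1\leq j\leq k$. The label of this vertex is $\#s_0$. For $n>0$, its parent is obtained by deleting the last entry of every coordinate. Since $P$ is closed and $\sqsubseteq$ is a preorder, the label sets of the infinite branches of $T_y$ are exactly the sets $Z(z)$ with $z\sqsubseteq y$.

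Put $R=C_{i-1}$ if $i\leq2$, and $R=B_3$ if $i=3$. In each case $R$ is equivalent to a closed full inverse submonoid and belongs to every $\cS_Z$. By Lemma \ref{lem:join} there is a closed full inverse submonoid $N_y\approx M(T_y)\cup R$. Lemmas \ref{lem:forest}(ii) and \ref{lem:detect} give
\begin{equation}\label{eq:read}
N_y\notin\cS_{Z(z)}\quad\text{if and only if}\quad z\sqsubseteq y.
\end{equation}
If $N_x\bs N_y$, then \eqref{eq:down} and \eqref{eq:read} with $z=x$ show that $x\sqsubseteq y$. Conversely, suppose that $(x,y,\alpha)\in P$. Append the coordinates $s_{k+1}=y|n$ and $t_{k+1}=\alpha|n$ to each vertex on level $n$ of $T_x$. This embeds $T_x$ in $T_y$, preserving roots, parents, and labels. Hence $M(T_x)\bs M(T_y)$ and $N_x\bs N_y$.

It remains to locate $N_y$. For any labelled forest $T$, the cones of $K(T)$ at a position with last label $n$ have size $r_n$. So $M(T)\bs C_i$, and in particular $N_y\bs C_i$. Let $Z$ be the set of odd numbers. Then $N_y\in\cS_Z$, whereas the ray labelled by $Z$ shows that $C_i\notin\cS_Z$. Thus $N_y\prec C_i$. Finally, $R\prec N_y$ because $N_y\notin\cS_{Z(y)}$. For $i\leq2$ this says that $C_{i-1}\prec N_y$, and then $B_i\bs N_y$ by Theorem \ref{thm:intervals}.
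\end{proof}

\begin{corollary}\label{cor:count}
The closed full inverse submonoids of $I_X$ lie in exactly $2^{\aleph_0}$ equivalence classes. The full inverse submonoids lie in exactly $2^{2^{\aleph_0}}$ classes.
\end{corollary}

\begin{proof}
These are the numbers of closed subsets and of all subsets of $I_X$, so only the lower bounds need proof. For the first, apply Theorem \ref{thm:universal} to equality. For the second, label each vertex $s$ of the tree $2^{<\omega}$ by $\#s$, and identify its infinite branches with the points of $2^\omega$. For $A\subseteq2^\omega$, let $N^A$ be generated by $E_X$ and the sets $K(z)$ and $K(z)^{-1}$ with $z\in A$. By Lemmas \ref{lem:forest}(ii) and \ref{lem:detect},
\begin{equation}\label{eq:readsets}
N^A\notin\cS_{Z(z)}\quad\text{if and only if}\quad z\in A.
\end{equation}
Hence $N^A\bs N^{A'}$ if and only if $A\subseteq A'$.
\end{proof}

The definition of a sparse set does not mention inverses, and this lets us answer the questions from \cite{MMMP} mentioned in the introduction. For $S,S'\subseteq X^X$, write $S\bs_TS'$ if $S\subseteq\gen{S',U}$ for some countable $U\subseteq X^X$.

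\begin{corollary}
Every analytic preorder on $2^\omega$ embeds into $\bs_T$ on the submonoids of $X^X$ that are closed in the pointwise topology. In particular, these contain antichains of size $2^{\aleph_0}$ and infinite descending chains. The closed subsemigroups of $X^X$ lie in exactly $2^{\aleph_0}$ classes, and all its subsemigroups lie in exactly $2^{2^{\aleph_0}}$ classes.
\end{corollary}

\begin{proof}
We work on $Y=X\cup\{*\}$, where $*\notin X$. Extend $f\in I_X$ to $f^+\in Y^Y$ by sending all points outside $\dom f$ to $*$. This is an embedding of monoids, so $N\bs N'$ implies $N^+\bs_T(N')^+$. If $N$ is closed and full, then $N^+$ is closed. Indeed, a pointwise limit of elements of $N^+$ has the form $f^+$ for a chart $f$ whose finite restrictions lie in $N$.

For $S\subseteq Y^Y$, let $S^\circ$ be the set of charts on $Y$ contained in elements of $S$. If $gg'$ is injective on a set $A$, then $g$ is injective on $A$ and $g'$ is injective on $Ag$. Hence $(SS')^\circ\subseteq S^\circ(S')^\circ$. Also, $\{g\}^\circ$ is 0-small for each $g\in Y^Y$. Defining $\cS_Z$ on $I_Y$ as before, we conclude from Lemma \ref{lem:sparse} that the property $S^\circ\in\cS_Z$ passes downwards under $\bs_T$.

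If $N$ is full, then $N\subseteq(N^+)^\circ$, and each element of $(N^+)^\circ$ is an element of $N$ with at most one pair added. Since $\lambda_n\geq1$, we have $(N^+)^\circ\in\cS_Z$ if and only if $N\in\cS_Z$. By \eqref{eq:read} and \eqref{eq:readsets}, the monoids $(N_y)^+$ are therefore ordered exactly as $\sqsubseteq$, and the monoids $(N^A)^+$ exactly as the sets $A$. The upper bounds follow by counting, as in Corollary \ref{cor:count}.
\end{proof}

\subsection{The Top Gap}

Theorem \ref{thm:universal} fills the first two gaps of the chain $C_0\prec C_1\prec C_2\prec C_3$. We finish by showing that the conjecture also fails for monoids above $C_2$. We use the Boundedness Theorem, which states that an analytic well-founded relation on a Polish space has countable rank \cite[Theorem 31.1]{Kechris}.

\begin{theorem}\label{thm:top}
Let $M$ be a closed full inverse submonoid with $C_2\bs M\prec I_X$. Then there is a strictly increasing chain of length $\omega_1$ of closed full inverse submonoids, all strictly between $M$ and $I_X$.
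\end{theorem}

\begin{proof}
By Lemma \ref{lem:expel}, $M\in\J_3$. It suffices to find a closed full inverse submonoid $N\in\J_3$ with $N\not\bs M$. We can then replace $M$ by a monoid equivalent to $M\cup N$ and iterate, using Lemma \ref{lem:join} at successor and countable limit stages. Every monoid obtained lies in $\J_3$, and is therefore $\prec I_X$.

For a 3-small set $L$, let $\cF(L)$ be the family of finite sets expelled by $L$. It has no infinite strictly increasing chain, since $L$ would expel the union. By its \emph{rank} we mean the rank of the well-founded relation $\supsetneq$ on it.

Write $M=\bigcup_nK_n$ with each $K_n$ 3-small. The tuples $p=(u_0,n_1,u_1,\dots,n_m,u_m)$, with $m\geq0$, $u_j\in I_X$, and $n_j\in\omega$, form a Polish space. By Lemma \ref{lem:invariant}, each set
\[
L_p=u_0K_{n_1}u_1\cdots K_{n_m}u_m
\]
is 3-small. For finite $F$ and $G$, the statement that some element of $L_p$ maps all of $F$ to points outside $G$ is witnessed by finitely many pairs of the $u_j$. So it is an open condition on $p$, and $F\in\cF(L_p)$ is a Borel condition. Put $(p,F')$ below $(p,F)$ when $F\subsetneq F'\in\cF(L_p)$. This relation is Borel and well-founded. By the Boundedness Theorem there is $\alpha<\omega_1$ exceeding the ranks of all the families $\cF(L_p)$.

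Let $\cF$ be the family of finite chains in a well-founded tree on the vertex set $\omega$, chosen so that $\cF$ has rank at least $\alpha$. Put $N=M(T(\cF))$. Given $p$ and a position $\sigma$, the set $L_p$ cannot expel $\{\sigma\}\times F$ for every $F\in\cF$, as $\cF(L_p)$ would then have rank at least $\alpha$. So every $L_p$ is avoidable by Lemma \ref{lem:family}. For finite $U$, the semigroup $\gen{M,U}$ is covered by countably many $L_p$. Hence $N\not\bs M$ by Lemma \ref{lem:avoid}.

It remains to check that $K=K(T(\cF))$ is 3-small. Suppose that some element of $K$ is defined at both $(\sigma,\ell)$ and $(\sigma',\ell')$, where $\sigma\neq\sigma'$. Then one position extends the other, say $\sigma'$ extends $\sigma w$. Every element of $K$ defined at both points sends $(\sigma,\ell)$ to $(\sigma w,\ell)$, so $K$ does not expel this pair. Any set expelled by $K$ therefore has the form $\{\sigma\}\times A$, where all finite subsets of $A$ belong to $\cF$. Such an $A$ is a chain in a well-founded tree, and so is finite. Thus $N\in\J_3$ by Lemma \ref{lem:forest}(ii).
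\end{proof}

The number of classes in the top gap therefore lies between $\aleph_1$ and $2^{\aleph_0}$. The ideals $\cS_Z$ cannot separate these classes, since none of them contains $C_2$. We leave the following open.

\begin{question}
Do the closed full inverse submonoids $M$ with $\PStab(\cP_\omega)\prec M\prec I_X$ lie in exactly $\aleph_1$ equivalence classes? Is there an infinite antichain among them?
\end{question}

\end{document}
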